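\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rH}{{\rm H}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\rO}{{\rm O}}
\newcommand{\St}{{\rm St}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\HC}{{\rm HC}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title{Hilbert's third problem over truncated polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

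\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic 0 and $k_m:=k[t]/(t^m)$. We construct a volume for non-Euclidean simplices over $k_m$ in every odd dimension. In dimensions 3 and 5, we prove that the volume, the Dehn invariants and the reduction modulo $(t)$ determine a scissors congruence class with rational coefficients. More generally, we show that the infinitesimal parts of Goncharov's Dehn complexes of weights 2 and 3 compute the relative $K$-theory of every Artin local complete intersection over $k$. We also construct the expected map from the scissors congruence group of tetrahedra over $k_m$ to the Bloch group.
\end{abstract}

\maketitle

\section{Introduction}

This paper solves the analog of Hilbert's third problem for non-Euclidean polytopes of dimensions 3 and 5 over a truncated polynomial ring. We recall the problem over a field before turning to our results.

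Let $k$ be an algebraically closed field of characteristic 0. Goncharov \cite{G1} defines a scissors congruence group $S_n(k)$, generated by the simplices in $\mathbb{P}^{2n-1}$ which are transversal to an oriented smooth quadric. For $k=\mathbb{C}$, spherical and hyperbolic simplices are examples. The Dehn invariants fit into a complex
\begin{equation}\label{dehncomplex}
\cD_n:\qquad S_n\to \bigoplus_{a+b=n}S_a\otimes S_b\to\cdots\to S_1^{\otimes n},
\end{equation}
in degrees $[1,n]$, where all the indices are positive. Goncharov conjectures that
\begin{equation}\label{conj}
\rH^i(\cD_n(k))\simeq K_{2n-i}(k)^{(n)}_{\Q}.
\end{equation}
Over $\mathbb{C}$, the volume corresponds to the regulator on the right hand side for $i=1$. Hilbert's third problem asks whether the volume and the Dehn invariants determine a polytope up to scissors congruence. From this point of view it has two parts: the isomorphism (\ref{conj}) and the injectivity of the regulator. The second part is open even in dimension 3, in contrast with the Euclidean case, which was settled by Sydler \cite{Sy}.

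The complex (\ref{dehncomplex}) makes sense over $k_m:=k[t]/(t^m)$, for $m\geq 2$. \"Unver \cite{U3} has constructed a volume for tetrahedra over this ring, and expects a map from tetrahedra to the Bloch group $B_2(k_m)$, as in \cite[Conjecture 6.2]{G1}. We define a volume for a simplex $x$ over $k_m$ of any dimension $2n-1$ as follows.

(i) Lift $x$ to a simplex $\tilde{x}$ over $k_\infty:=k[[t]]$.

(ii) Define power series $g(\tilde x)$, for simplices of all odd dimensions, by integrating Schl\"afli's differential equation from $t=0$.

(iii) Factor $g=g_-*g_+$ with respect to the convolution given by the Dehn invariants. On $S_j$, the values of $g_-$ are polynomials of degree less than $jm$, and those of $g_+$ are divisible by $t^{jm}$.

We show that $\Vol_m(x):=g_-(\tilde x)$ is independent of the lifting and satisfies the scissors congruence relations. On the kernel of the Dehn invariants it takes values in
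$$
D_n(m):=\bigoplus_{(n-1)m<w<nm}k\,t^w .
$$
Our main result, Theorem \ref{main}, states that for $n=2$ and $n=3$ the map
$$
\Vol_m:\ \ker\big(\rH^1(\cD_n(k_m))\to \rH^1(\cD_n(k))\big)\to D_n(m)
$$
is an isomorphism. Therefore, in dimensions 3 and 5, two polytopes whose reductions are scissors congruent are themselves scissors congruent, up to torsion, if and only if they have the same Dehn invariants and the same volume.

For the proof, we compute the cohomology of $\cD_2(A)$ and $\cD_3(A)$ for local rings $A$ of equal characteristic 0 whose groups of units are divisible. Theorem \ref{weight3} proves (\ref{conj}) in weight 3 for $i=2,3$. For $i=1$, it proves it up to subquotients of the product $K_1(A)\cdot K_4(A)^{(2)}$. For a field, the vanishing of this product would follow from the Beilinson--Soul\'e conjecture, and we do not prove it. For an Artin local complete intersection its infinitesimal part is zero, so we obtain the infinitesimal version of (\ref{conj}) for $n\leq 3$ unconditionally (Corollary \ref{artin}). The map to the Bloch group is constructed in Theorem \ref{weight2}. For $n\geq 4$ we show that the volume is non-trivial, but we do not prove that the invariants are complete.

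Let us explain the relation to earlier work. Over a field, the case of weight 2 goes back to Dupont and Sah \cite{DS}, \cite{Du}, and is not new. The passage from Dehn complexes to the twisted homology of orthogonal groups is due, over fields, to Cathelineau \cite{Ca1}, \cite{Ca2}, who also related the top degree to Milnor $K$-theory. It was developed further by Campbell and Zakharevich \cite{CZ}. In \textsection 2 we adapt this method to local rings. In weight 3, the group to be computed is a quotient of $\rH_5(\SL_4(A))$, which lies outside the stable range. We treat it with the vanishing theorem of Galatius, Kupers and Randal-Williams \cite{GKRW}. Kupers, Rudenko and Sierra \cite{KRS} use the same circle of ideas to relate the $K$-theory of fields to polylogarithmic complexes. The technique of defining an invariant over $k_m$ on a lifting, and then removing the dependence on the lifting, is \"Unver's \cite{U1}, \cite{U2}, \cite{U3}. The factorization in (iii) is, after a rescaling, the Birkhoff decomposition of Connes and Kreimer \cite{CK}.

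The sections are arranged as follows. In \textsection 2, we define the Dehn complexes and express their cohomology in terms of orthogonal groups. In \textsection 3, we compare it with $K$-theory. In \textsection 4, we construct the volume. In \textsection 5, we prove the main theorem and compare our volume with that of \cite{U3}.

{\bf Convention.} All homology groups and $K$-groups have rational coefficients, and all groups are discrete. Throughout, $A$ is a local $\Q(\sqrt{-1})$-algebra such that $A^\times$ is divisible, and $U:=A^\times\otimes\Q$. Complete local noetherian $k$-algebras with residue field $k$ are examples. For these we put $F(A)^\circ:=\ker(F(A)\to F(k))$, for a functor $F$. Then $F(A)=F(k)\oplus F(A)^\circ$, and $F\mapsto F(A)^\circ$ is exact.

\section{Dehn complexes of local rings}

\subsection{Simplices and orthogonal decompositions}
A \emph{quadratic space} is a free $A$-module $V$ of finite rank $N$, with a symmetric bilinear form whose discriminant is a unit. Since $A$ is local and its units are squares, $V$ has an orthonormal basis. By a \emph{subspace} we always mean a submodule $W$ which is a quadratic space for the induced form. In this case $V=W\perp W^\perp$. A \emph{point} is a subspace of rank 1.

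An \emph{orientation} of $V$ is a linear form on $\Lambda^NV$ whose square is the Gram determinant. There are two of them, and we let $o=o(V)$ be the $\Q$-line which they span, subject to the relation that their sum is 0. The group $\rO(V)$ acts on $o$ by the determinant.

A finite sequence of points is \emph{admissible} if each of its subsequences spans a subspace. A \emph{simplex} is an admissible sequence of $N$ points which spans $V$. Equivalently, all the principal minors of its Gram matrix are units.

\begin{definition}
Let $\St(V)$ be the $\Q$-space generated by the simplices in $V$, modulo the relations
\begin{equation}\label{relation}
\sum_{0\leq i\leq N}(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_N)=0
\end{equation}
for all admissible $(x_0,\dots,x_N)$. Here a term which does not span $V$ is 0. For $V$ of rank $2n$, let
$$
S_n(A):=(\St(V)\otimes o(V))_{\rO(V)} .
$$
We put $S_0(A):=\Q$ and $S(A):=\oplus_{n\geq 0} S_n(A)$.
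\end{definition}

Let $C_p(V)$ have as a basis the ordered orthogonal decompositions $(W_1|\cdots|W_p)$ of $V$ into non-zero subspaces. These spaces form a complex $C(V)$ with
$$
\partial(W_1|\cdots|W_p):=\sum_{1\leq i<p}(-1)^i(W_1|\cdots|W_i\perp W_{i+1}|\cdots|W_p).
$$
Applying the Gram--Schmidt process to a simplex $x$ gives a decomposition ${\rm fr}(x)\in C_N(V)$.

\begin{lemma}\label{building}
The homology of $C(V)$ is concentrated in degree $N$. The map which sends $x$ to $\sum_\pi\sgn(\pi)\,{\rm fr}(x_{\pi(1)},\dots,x_{\pi(N)})$ is an isomorphism from $\St(V)$ to $\rH_N(C(V))$.
\end{lemma}

\begin{proof}
We may assume that $N\geq 2$. Taking partial sums identifies decompositions with flags. So $C(V)$ is, up to signs and a shift by 2, the reduced chain complex of the poset $\mathcal{T}$ of non-zero proper subspaces. This poset has dimension $N-2$.

Let $E(V)$ be the semi-simplicial set of admissible sequences, and $E'$ the part consisting of those which do not span $V$. Suppose that finitely many proper subspaces $W$ are given, including $0$. As the residue field is infinite, there is a vector $v$ whose projection to each $W^\perp$ has unit norm. Then each $W+Av$ is a subspace. Hence every finite part of $E(V)$ can be coned off, and $E(V)$ is acyclic.

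The span is a functor from the category of simplices of $E'$ to $\mathcal{T}$. The inverse image of $\mathcal{T}_{\leq W}$ is the category of simplices of $E(W)$, which is acyclic. By Quillen's fiber lemma, the span induces an isomorphism on homology. Thus
$$
\rH_{d+1}(E(V),E')\simeq\tilde{\rH}_d(E')\simeq\tilde{\rH}_d(\mathcal{T}).
$$
The relative chains vanish in degrees less than $N-1$. So the left hand side is 0 for $d<N-2$ and is $\St(V)$ for $d=N-2$. The isomorphism sends a simplex to the barycentric subdivision of its boundary, which is the stated sum up to a fixed sign.
\end{proof}

\subsection{The Dehn invariant}
For a non-zero proper subspace $W$, define
$$
\Delta_W:C(V)\to C(W)\otimes C(W^\perp)
$$
as follows. It sends $(W_1|\cdots|W_p)$ to $(W_1|\cdots|W_j)\otimes(W_{j+1}|\cdots|W_p)$ if $W=W_1\perp\cdots\perp W_j$ for some $j$, and to 0 otherwise. This is a map of complexes. Summing over all $W$ of rank $2a$ and using Lemma \ref{building}, we obtain a map $\Delta_{a,b}:S_{a+b}\to S_a\otimes S_b$. It is given by
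\begin{equation}\label{dehn}
\Delta_{a,b}(x)=\sum_{|I|=2a}\sgn(I)\;x_I\otimes x^I .
\end{equation}
Here $x_I$ is the face with vertices in $I$, the link $x^I$ is the projection of the other vertices to the orthogonal complement of $x_I$, and $\sgn(I)$ is the sign of the corresponding shuffle. The two factors are oriented so that the product of their orientations is that of $x$.

Cutting decompositions is coassociative, so $S(A)$ is a connected graded coalgebra, functorial in $A$. The Dehn complex $\cD_n(A)$ is the weight $n$ part of its reduced cobar complex. We write $P_n(A):=\rH^1(\cD_n(A))$ for the space of primitive elements of $S_n(A)$.

In rank 2 there are coordinates in which the quadratic form is $XY$, and an orientation orders the two axes. The function $f=X/Y$ is a bijection from the set of points to $A^\times$, and $\St(V)$ is the augmentation ideal of $\Q[A^\times]$. Rotations act on $f$ by multiplication by arbitrary units, and the reflection which exchanges $X$ and $Y$ inverts $f$. So the \emph{angle}
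$$
(x_1,x_2)\mapsto f(x_2)/f(x_1)
$$
is an isomorphism $S_1(A)\simeq U$. For real vectors at an angle $\theta$, its value is $e^{2\sqrt{-1}\,\theta}$.

\subsection{Relation with the homology of orthogonal groups}
Let $h_d(n):=\rH_d(\rO_{2n}(A),o)$. Since $\SO_2(A)=A^\times$ and a reflection acts on it by inversion, $h_d(1)$ is $\Lambda^dU$ for $d$ odd and is 0 for $d$ even. The connecting map of $0\to\St(V)\to C_2(V)\to\Q\to 0$ identifies $h_1(1)=U$ with $S_1=U$, by a non-zero rational multiple of the identity.

\begin{proposition}\label{orth}
(i) We have $S_2\simeq\rH_3(\rO_4,\rO_2\times\rO_2;o)$, and the homology sequence of this pair gives an exact sequence
$$
0\to h_3(2)\to S_2\xrightarrow{\Delta_{1,1}}S_1\otimes S_1\to h_2(2)\to 0 .
$$

(ii) There are natural isomorphisms $\rH^2(\cD_3)\simeq h_4(3)$, $\rH^3(\cD_3)\simeq h_3(3)$ and
$$
P_3\simeq{\rm coker}\big(\rH_5(\rO_2\times\rO_4,o)\to h_5(3)\big).
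$$
\end{proposition}

\begin{proof}
Let $V$ have rank $2n$. For a complex $C$ of $\rO(V)$-modules, write $\HH_d(C)$ for the hyperhomology of $\rO(V)$ with coefficients in $C\otimes o$.

The group $\rO(V)$ is transitive on the decompositions with given ranks, with stabilizer $\prod\rO(W_i)$. If some $W_i$ has odd rank, then $-1\in\rO(W_i)$ is central in the stabilizer and acts on $o$ by $-1$. The homology of this stabilizer with coefficients in $o$ is therefore 0. Let $C^{ev}(V)$ be the subcomplex spanned by the decompositions in which all the ranks are even. By Shapiro's lemma and Lemma \ref{building},
$$
\HH_d(C^{ev}(V))=\HH_d(C(V))=\rH_{d-2n}(\rO(V),\St(V)\otimes o).
$$
This is 0 for $d<2n$ and is $S_n$ for $d=2n$. For $n=1$ it equals $h_{d-1}(1)$, and so vanishes for $d$ odd. The maps $\Delta_W$, for $W$ of even rank, preserve the even subcomplexes. Let $\overline{C}$ be the quotient of $C^{ev}(V)$ by $C_1(V)=\Q$. We have a long exact sequence
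\begin{equation}\label{les}
\cdots\to\HH_{d+1}(\overline C)\to h_{d-1}(n)\to\HH_d(C^{ev}(V))\to\HH_d(\overline C)\to\cdots .
\end{equation}

Suppose that $n=2$. Then $C^{ev}(V)$ is the complex $\Q[\rO_4/(\rO_2\times\rO_2)]\to\Q$, so that (\ref{les}) is the sequence of the pair. The maps $\Delta_W$ identify $\overline C$ with $\oplus_WC^{ev}(W)\otimes C^{ev}(W^\perp)$. By the K\"unneth formula, $\HH_4(\overline C)=S_1\otimes S_1$ and $\HH_5(\overline C)=0$. This proves (i).

Suppose that $n=3$. There is an exact sequence
$$
0\to\overline C\to\bigoplus_{{\rm rk}\,W=2,4}C^{ev}(W)\otimes C^{ev}(W^\perp)\to\bigoplus_{(W_1|W_2|W_3)}\bigotimes_iC^{ev}(W_i)\to 0,
$$
where the $W_i$ have rank 2. Indeed, in degree 2 the first map is an isomorphism, and in degree 3 the two maps are the diagonal and the difference. The last term has $\HH_7=0$ and the middle term has $\HH_5=0$. On $\HH_6$, the second map is the last differential of $\cD_3$. Hence $\HH_6(\overline C)$ is the space of 2-cocycles of $\cD_3$, and $\HH_5(\overline C)=\rH^3(\cD_3)$.

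Now (\ref{les}) gives the first two isomorphisms, and shows that $P_3$ is the cokernel of $\HH_7(\overline C)\to h_5(3)$. The degree 3 term of $\overline C$ contributes $\rH_4(\rO_2^3,o)=0$ to $\HH_7(\overline C)$. Therefore $\HH_7(\overline C)$ is a quotient of $\rH_5(\rO_2\times\rO_4,o)\oplus\rH_5(\rO_4\times\rO_2,o)$. These two subgroups are conjugate in $\rO_6$, and (ii) follows.
\end{proof}

\section{Comparison with $K$-theory}

\subsection{Preliminaries on the homology of linear groups}\label{prelim}
We omit $A$ from the notation for linear groups and $K$-groups. Products of homology classes are taken with respect to the block sum of matrices, and $U=\rH_1(\GL_1)$. We use the following results, which hold for local rings with infinite residue field.

(a) The map $\rH_d(\GL_r)\to\rH_d(\GL_{r+1})$ is an isomorphism for $d\leq r$. The product $U^{\otimes r}\to\rH_r(\GL_r)$ induces an isomorphism from $K^M_r$ to the cokernel of $\rH_r(\GL_{r-1})\to\rH_r(\GL_r)$ \cite{NS}.

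(b) For $d\geq 2$, we have $K_d=\oplus_{2\leq j\leq d}K_d^{(j)}$ and $K_d^{(d)}=K_d^M$. The weights add under products. The involution $\iota(\gamma):={}^t\gamma^{-1}$ acts on $K_d^{(j)}$ by $(-1)^j$ \cite{So}, \cite{NS}. We denote the eigenspaces of $\iota$ by the superscripts $\pm$.

(c) The $E_\infty$-homology of the graded $E_\infty$-algebra $\oplus_rC_*(B\GL_r,\Q)$ vanishes in rank $r$ and degree $d$ if $d<2r-2$ \cite{GKRW}.

The map from $B\GL_r$ to the infinite loop space of the $K$-theory spectrum induces $\kappa:\rH_d(\GL_r)\to K_d$. In positive degrees, $\kappa$ is compatible with stabilization, is the identity on the Hurewicz image of $K_d$, and kills the products of classes of positive degree. Consequently
$$
\kappa\circ(\rho_1\oplus\rho_2)_*=\kappa\circ\rho_{1*}+\kappa\circ\rho_{2*}
$$
in positive degrees, for any two representations $\rho_1,\rho_2$ of a group. Moreover, $\kappa$ takes the pairing induced by the tensor product to the product in $K$-theory. In particular, $\kappa(\rH_d(\GL_1))=K_d^M$. By the Milnor--Moore theorem, $\rH_*(\SL)$ is the free graded commutative algebra on $\oplus_{d\geq 2}K_d$.

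Since $A^\times$ is divisible, the multiplication map $A^\times\times\SL_r\to\GL_r$ is surjective with finite kernel. Hence
\begin{equation}\label{center}
\rH_d(\GL_r)=\bigoplus_i\Lambda^iU\otimes\rH_{d-i}(\SL_r),\qquad \rH_d(\SL_r)=\rH_d(\PGL_r).
\end{equation}
For the same reason, the Hochschild--Serre spectral sequence of the determinant degenerates. It gives a filtration on $\rH_d(\GL_r)$ with graded pieces $\Lambda^iU\otimes\rH_{d-i}(\SL_r)$, which is compatible with stabilization. From (a), by induction on $d$, we obtain
\begin{equation}\label{slstable}
\rH_d(\SL_r)\simeq\rH_d(\SL)\qquad\text{for } d\leq r .
\end{equation}

\subsection{The case of weight two}
Let $B_2(A)$ be the $\Q$-space generated by the symbols $[a]$, with $a(1-a)\in A^\times$, modulo the five term relations. Let $\delta:B_2(A)\to\Lambda^2U$ send $[a]$ to $(1-a)\wedge a$.

\begin{theorem}\label{weight2}
There is a natural exact sequence
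$$
0\to K_3(A)^{(2)}\to S_2(A)\xrightarrow{\Delta_{1,1}}U\otimes U\to K_2(A)\to 0,
$$
in which the map to $K_2(A)$ is the Steinberg symbol. There is also a natural map $s_2:S_2(A)\to B_2(A)$ which, together with the projection $U\otimes U\to\Lambda^2U$, is a quasi-isomorphism from $\cD_2(A)$ to the Bloch complex $B_2(A)\to\Lambda^2U$.
\end{theorem}

\begin{proof}
Since $\rH^1_{\text{\'et}}(A,\mu_2)=0$, the spin covering $\SL_2\times\SL_2\to\SO_4$ is surjective on $A$-points. Its kernel is finite, and a reflection exchanges the two factors. As $\rH_1(\SL_2)=0$, the projection $p:\SO_4\to\PGL_2$ to the first factor identifies $h_d(2)$, viewed as a summand of $\rH_d(\SO_4)$, with $\rH_d(\SL_2)$ for $d=2,3$. We have $\rH_2(\SL_2)=K_2$ by (\ref{slstable}). By \cite{EV}, the $A^\times$-coinvariants of $\rH_3(\SL_2)$ are $K_3/K_3^M=K_3^{(2)}$, and the action of $A^\times$ is trivial in our case.

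On $\SO_2\times\SO_2$, the map $p$ sends $(z,z')$ to $zz'$ or to $z/z'$ in a split torus $T\simeq A^\times$. So the induced map $S_1\otimes S_1\to\rH_2(T)=\Lambda^2U$ is a non-zero multiple of the projection. The map $\rH_2(T)\to\rH_2(\PGL_2)=K_2$ is a non-zero multiple of the symbol. The first statement now follows from Proposition \ref{orth}.

The relative group in Proposition \ref{orth}(i) is the summand of $\rH_3(\SO_4,\SO_2\times\SO_2)$ on which $\rO_2\times\rO_2$ acts by the determinant. So $p$ induces a map $S_2\to\rH_3(\PGL_2,T)$. The Weyl group acts on $\rH_1(T)$ and $\rH_3(T)$ by $-1$. In particular, $\rH_3(T)$ maps to 0 in $\rH_3(\PGL_2)$. It follows from the above that $p$ gives a quasi-isomorphism from $\cD_2$ to the complex $\rH_3(\PGL_2,T)\to\rH_2(T)$.

The proof of the Bloch--Wigner theorem identifies this last complex with the Bloch complex. Namely, consider the action of $\PGL_2$ on the resolution of $\Q$ by the alternating tuples of points of $\mathbb{P}^1(A)$ with distinct reductions. In its spectral sequence, column 0 is the homology of the Borel subgroup, which is $\rH_*(T)$. Column 1 is the odd part of $\rH_*(T)$ and injects into column 0. Column 2 vanishes, the remaining columns lie in the bottom row, and $E^2_{3,0}=B_2(A)$. The differential $d^3:B_2(A)\to\Lambda^2U$ is a non-zero multiple of $\delta$; see \cite{DS}, \cite{Su}, and \cite{Mi} for local rings. Removing column 0, we find that $\rH_3(\PGL_2,T)=B_2(A)$, with boundary map $d^3$. A suitable rational multiple of the map induced by $p$ is then $s_2$.
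\end{proof}

\subsection{The case of weight three}
Let $J\subseteq\rH_5(\GL_4)$ be the image of $\rH_5(\GL_2\times\GL_2)$. The following argument is modelled on the treatment of Suslin's injectivity question in \cite{GKRW}.

\begin{lemma}\label{kernel}
The kernel of $\rH_5(\GL_4)\to\rH_5(\GL)$ is contained in $J$.
\end{lemma}

\begin{proof}
Over $\Q$, the algebra in \textsection\ref{prelim}(c) has a minimal model $M$. This is a free graded commutative algebra on a space $X=\oplus X_{r,d}$, with $r\geq 1$ and $d\geq 0$, whose differential $\partial$ preserves the rank $r$ and has decomposable image. The space $X$ is the $E_\infty$-homology. So $X_{r,d}=0$ for $d<2r-2$, and $X_{1,d}=\rH_d(\GL_1)$ consists of cycles.

Multiplication by the generator $\sigma\in X_{1,0}$ is injective on $M$ and induces the stabilization. Hence $\overline M:=M/\sigma M$ has homology $\rH_d(\GL_r,\GL_{r-1})$ in bidegree $(r,d)$. By (a), this is $K_r^M$ for $d=r$.

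We have $\overline M_{2,1}=0$, so that $X_{2,2}$ consists of cycles in $\overline M$. The boundaries are decomposable and $K_2^M$ is generated by products. Therefore $X_{2,2}=0$. The generators of $\overline M$ thus satisfy $d\geq r$. Those with $d=r$ span $X_{1,1}=U$, and those with $d=r+1$ span $X_{1,2}\oplus X_{2,3}\oplus X_{3,4}$. In particular, $\overline M_{r,r}=\Lambda^rU$.

Since Milnor $K$-theory is a quadratic algebra, the kernel of $\Lambda^3U\to K_3^M$ is the boundary of $U\cdot X_{2,3}$ in $\overline M$. After changing the generators in $X_{3,4}$ by elements of $U\cdot X_{2,3}$, we may therefore assume that they are cycles in $\overline M$.

By (a), the kernel in the statement consists of the classes of $\sigma^{-1}\partial z$, where
$$
z=z_1+z_2+z_3\in\Lambda^4U\cdot X_{1,2}\ \oplus\ \Lambda^3U\cdot X_{2,3}\ \oplus\ \Lambda^2U\cdot X_{3,4}
$$
is a cycle modulo $\sigma$. We have $\partial z_1=0$. For $x\in X_{3,4}$, we have $\partial x=\sigma y$ with $y$ a cycle of rank 2. So $\sigma^{-1}\partial z_3$ is a cycle whose class comes from $\GL_1\times\GL_1\times\GL_2$. It follows that $\partial z_2$ is also divisible by $\sigma$. It is a polynomial in the generators of rank 1, so the class of $\sigma^{-1}\partial z_2$ comes from $\GL_1^4$. Both classes lie in $J$.
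\end{proof}

Let $L:=\SL_4\cap(\GL_2\times\GL_2)$ and $F_r:=\kappa(\rH_5(\GL_r))\subseteq K_5$.

\begin{lemma}\label{inject}
The map $\kappa$ induces an injection
$$
{\rm coker}\big(\rH_5(L)\to\rH_5(\SL_4)\big)\to K_5/F_2 .
$$
\end{lemma}

\begin{proof}
We first check that $\kappa(\rH_5(L))=F_2$. The inclusion in $F_2$ follows from the additivity of $\kappa$. The map $\GL_1\to L$ which sends $\lambda$ to ${\rm diag}(\lambda,\lambda,\lambda^{-2},1)$ multiplies $\kappa$ by $2+(-2)^5\neq0$ on $\rH_5(\GL_1)=\Lambda^5U$. So $\kappa(\rH_5(L))$ contains $F_1$. The map $\GL_2\to L$ which sends $\gamma$ to ${\rm diag}(\gamma,\det\gamma^{-1},1)$ preserves $\kappa$ modulo $F_1$. This gives the other inclusion.

It remains to show that a class $y\in\rH_5(\SL_4)$ with $\kappa(y)=0$ comes from $L$. The image of $y$ in $\rH_5(\SL)$ is decomposable, so its image in $\rH_5(\GL)$ lies in $\rH_2(\GL)\cdot\rH_3(\GL)$. By (a), $\rH_2(\GL)$ is spanned by the images of $\rH_2(\GL_1)$ and $U^{\otimes2}$, and $\rH_3(\GL)$ by those of $\rH_3(\GL_2)$ and $U^{\otimes3}$. Three of the four resulting kinds of products come from $J$. Hence $y=j+u$ in $\rH_5(\GL)$, with $j\in J$ and $u\in U^{\otimes5}$.

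Both $y$ and $j$ come from $\GL_4$, so $u$ vanishes in $K_5^M$. Thus $u$ is a sum of tensors which contain a factor $a\otimes(1-a)$. By (a), the image of such a factor in $\rH_2(\GL_2)$ comes from $\GL_1$. So the image of $u$ in $\rH_5(\GL)$ comes from $\GL_1^4$, and hence from $J$. By Lemma \ref{kernel}, the image of $y$ in $\rH_5(\GL_4)$ lies in $J$.

Finally, project to $\PGL_4$. The groups $L$ and $\GL_2\times\GL_2$ have the same image there, and $L$ maps onto this image with finite kernel. By (\ref{center}), $y$ comes from $L$.
\end{proof}

\begin{theorem}\label{weight3}
There are natural isomorphisms
$$
\rH^2(\cD_3(A))\simeq K_4(A)^{(3)},\qquad \rH^3(\cD_3(A))\simeq K_3^M(A),
$$
and a natural surjection
$$
P_3(A)\to K_5(A)^{(3)}/\big(U\cdot K_4(A)^{(2)}\big),
$$
whose kernel is naturally a subquotient of $U\cdot K_4(A)^{(2)}$.
\end{theorem}

\begin{proof}
Take $V=\Lambda^2A^4$, with the form given by the exterior product. As in weight two, the spin covering $\SL_4\to\SO(V)$ is surjective with finite kernel. The Hodge star is an isometry of determinant $-1$, and conjugation by it induces $\iota$. Therefore $h_d(3)=\rH_d(\SL_4)^-$. By (\ref{slstable}), we have $\rH_3(\SL_4)=K_3$ and $\rH_4(\SL_4)=K_4\oplus{\rm Sym}^2K_2$. The first two isomorphisms follow from (b) and Proposition \ref{orth}.

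The group $L$ is stable under $\iota$ and maps onto $\SO_2\times\SO_4$. The homology of the latter surjects onto $\rH_*(\rO_2\times\rO_4,o)$. So Proposition \ref{orth} and Lemma \ref{inject} give
\begin{equation}\label{p3}
P_3\simeq\kappa(\rH_5(\SL_4))^-/F_2^-\subseteq K_5^-/F_2^- ,
\end{equation}
where $K_5^-=K_5^{(3)}\oplus K_5^M$.

The map $\kappa$ sends the $i$-th summand in (\ref{center}) into $K_i^M\cdot K_{5-i}$. For $i\geq2$ this product has only the weights 4 and 5. Put $Z:=U\cdot K_4^{(2)}\oplus K_5^M$. Then for every $r$,
$$
F_r^-\subseteq\kappa(\rH_5(\SL_r))^-+Z .
$$
Since $\iota$ is inner on $\SL_2$, we obtain $K_5^M\subseteq F_2^-\subseteq Z$. By (a), we have $F_4=K_5$, because $\kappa$ kills the image of $U^{\otimes5}$. Hence $K_5^-=\kappa(\rH_5(\SL_4))^-+Z$. It follows from (\ref{p3}) that $P_3$ surjects onto $K_5^-/Z$, with kernel contained in $Z/F_2^-$. The last space is a quotient of $U\cdot K_4^{(2)}$.
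\end{proof}

\subsection{The infinitesimal part}
Let $A$ be an Artin local $k$-algebra with residue field $k$. Cyclic homology and differentials in this subsection are taken over $\Q$. The Chern character $K_d\to\HC_d^-$ is multiplicative and preserves the weights. It induces isomorphisms \cite{Goo}, \cite{CHW}
$$
K_d(A)^{(j),\circ}\simeq\HC_d^-(A)^{(j),\circ}\simeq\HC_{d-1}(A)^{(j-1),\circ}.
$$
Suppose that $A=R/I$, where $R$ is a localization of a polynomial ring over $k$ and $I$ is generated by a regular sequence. Then by \cite{FT}, naturally in $(R,I)$,
$$
\HC_d(A)^{(i)}=\rH^{2i-d}\big(R/I^{i+1}\to\Omega^1_R/I^i\Omega^1_R\to\cdots\to\Omega^i_R/I\Omega^i_R\big).
$$

\begin{corollary}\label{artin}
If $A$ is an Artin local complete intersection with residue field $k$, then for $n=2,3$ and $1\leq i\leq n$ there are natural isomorphisms
$$
\rH^i(\cD_n(A))^\circ\simeq K_{2n-i}(A)^{(n),\circ}.
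$$
\end{corollary}

\begin{proof}
By Theorems \ref{weight2} and \ref{weight3}, it is enough to show that $(U\cdot K_4^{(2)})^\circ=0$. We have $\HC_3(A)^{(1)}=0$, as it is a cohomology group of degree $-1$. So $K_4(A)^{(2)}=K_4(k)^{(2)}$, and the space in question is $U^\circ\cdot K_4(k)^{(2)}$. The Chern character is injective on it. On the other hand, the Chern character sends $K_4(k)^{(2)}$ to $\HC_4^-(k)^{(2)}=\rH^0(\Omega_k^{\geq2})=0$. The claim follows by multiplicativity.
\end{proof}

For $R=k[t]$ and $I=(t^m)$, the elements without constant term in the kernel of $R/I^n\to\Omega_R^1/I^{n-1}\Omega_R^1$ form the space $D_n(m)$. We obtain isomorphisms
\begin{equation}\label{abstract}
\chi_m:P_n(k_m)^\circ\xrightarrow{\sim}D_n(m),\qquad n=2,3.
\end{equation}
For $\lambda\in k^\times$ and $em\geq m'$, the substitution $t\mapsto\lambda t^e$ defines a map $k_m\to k_{m'}$. It also defines a map $D_n(m)\to D_n(m')$, after discarding the terms of degree at least $nm'$. The isomorphisms (\ref{abstract}) commute with these maps.

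\section{Construction of the volume}

In this section $n$ is arbitrary.

\subsection{Integration of the Schl\"afli form}
For linear maps $\varphi,\psi$ from a coalgebra to an algebra, $\varphi*\psi$ denotes the convolution: apply the coproduct, then $\varphi\otimes\psi$, and multiply. Its unit is the counit $\varepsilon$.

Let $B$ be a power series ring over $k$ in finitely many variables. We use continuous differential forms on $B$ relative to $k$. Let $\omega$ be the map from $S(B)$ to 1-forms which is $d\log$ on $S_1(B)$ and is 0 in the other degrees.

\begin{lemma}\label{integrate}
There is a unique linear map $g_B:S(B)\to B$ which reduces to $\varepsilon$ modulo the maximal ideal and satisfies $dg_B=g_B*\omega$. It is compatible with local $k$-algebra maps between power series rings.
\end{lemma}

\begin{proof}
The values of $\omega$ are closed forms. The map $\omega*\omega$ vanishes outside $S_2(B)$. On $S_2(B)$ it is the composition of $\Delta_{1,1}$ with $z\otimes z'\mapsto d\log z\wedge d\log z'$. The latter factors through $K_2(B)$, so $\omega*\omega=0$ by Theorem \ref{weight2}.

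Suppose that $g_B$ has been defined in degrees less than $n$. For $\xi\in S_n(B)$, the form $(g_B*\omega)(\xi)$ is then defined, and its differential is $(g_B*\omega*\omega)(\xi)=0$. We let $g_B(\xi)$ be its primitive without constant term. The compatibility follows from the uniqueness.
\end{proof}

We write $g$ for $g_{k_\infty}$. By (\ref{dehn}), the equation for $g$ is Schl\"afli's formula, up to normalization: $dg(x)$ is the sum, over the faces of codimension 2, of $g$ of the face times $d\log$ of the dihedral angle.

Fix $m\geq2$. For a connected graded coalgebra $S$, the linear maps $\varphi:S\to k_\infty$ with $\varphi(1)=1$ form a group $\cG$ under convolution. Those with $\varphi(S_n)\subseteq t^{nm}k_\infty$ for all $n$ form a subgroup $\cG_+$. Let $\cG_-$ consist of those whose values on $S_n$ are polynomials of degree less than $nm$, for all $n\geq1$.

Every $\varphi\in\cG$ is uniquely a product $\varphi_-*\varphi_+$ with $\varphi_\pm\in\cG_\pm$, as in \cite{CK}. Indeed, if $\sum\xi'\otimes\xi''$ is the reduced coproduct of $\xi\in S_n$, the condition is
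\begin{equation}\label{recursion}
\varphi_-(\xi)+\varphi_+(\xi)=\varphi(\xi)-\sum\varphi_-(\xi')\varphi_+(\xi''),
\end{equation}
and this determines both factors by induction on $n$. By the uniqueness, $\varphi_-$ depends only on the coset $\varphi*\cG_+$, and its formation commutes with composition with maps of graded coalgebras.

\subsection{Independence of the lifting}

\begin{theorem}\label{volume}
The map $S(k_\infty)\to S(k_m)$ is surjective, and $g_-$ factors through it. We denote the resulting map $S(k_m)\to k[t]$ by $\Vol_m$.
\end{theorem}

\begin{proof}
We work in the standard oriented quadratic space of rank $N=2n$. Any lifting of the vertices of a simplex is a simplex, and this gives the surjectivity.

{\it Two liftings of a simplex.} We can choose generators of their vertices of the form $v_i$ and $v_i+t^mv_i'$. Over $B:=k[[t,s]]$, the vectors $v_i+sv_i'$ define a simplex. Its images under the maps $p_0,p_1:B\to k_\infty$, given by $s\mapsto0$ and $s\mapsto t^m$, are the two liftings. Put
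$$
\eta:=(p_0\circ g_B)^{-1}*g_B:S(B)\to B .
$$
Then $\eta|_{s=0}=\varepsilon$ and $\partial\eta/\partial s=\eta*\omega(\partial/\partial s)$. As $\omega$ is concentrated in degree 1, induction on $j$ gives $\eta(S_j(B))\subseteq s^jB$. Therefore $p_1\circ\eta\in\cG_+$. By Lemma \ref{integrate},
$$
g\circ p_{1*}=(g\circ p_{0*})*(p_1\circ\eta).
$$
Hence $g_-\circ p_{1*}=g_-\circ p_{0*}$, and $g_-$ defines a function on the simplices over $k_m$.

{\it Isometries.} The orthogonal group is smooth, so $\rO_N(k_\infty)\to\rO_N(k_m)$ is surjective. The function on simplices therefore transforms by the determinant under $\rO_N(k_m)$.

{\it The relations (\ref{relation}).} It suffices to lift an admissible sequence of $N+1$ points which spans $k_m^N$ to an admissible sequence. Choose generators $v_0,\dots,v_N$. The linear relations among them are the multiples of a single relation $\sum c_iv_i=0$, in which some coefficient is a unit. If $c_i$ is not a unit, the other vectors span a subspace $W$ of rank $N-1$. Then $v_i$ is a basis of $k_m^N/W$, and so $c_i=0$.

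Let $I$ be the set of those $i$ for which $c_i$ is a unit, and fix $i_0\in I$. Lift the $c_i$ for $i\in I$ and the $v_i$ for $i\neq i_0$ arbitrarily. Define $\tilde v_{i_0}$ by $\sum_{i\in I}\tilde c_i\tilde v_i=0$. A subfamily whose set of indices does not contain $I$ is linearly independent modulo $(t)$. Its Gram determinant is a unit in $k_m$, by admissibility, and hence in $k_\infty$. A subfamily whose set of indices contains $I$ has the same span after $\tilde v_{i_0}$ is removed. So the lifted sequence is admissible. In both sequences, the $i$-th term of (\ref{relation}) is a simplex exactly when $i\in I$.
\end{proof}

\subsection{Behaviour of the volume on primitive elements}
A simplex defined over $k$ has a constant lifting. So $\Vol_m$ vanishes on $S_n(k)$, for $n\geq1$.

\begin{lemma}\label{natural}
The map $\Vol_m$ sends $P_n(k_m)$ into $D_n(m)$. On primitive elements, it commutes with the substitutions $t\mapsto\lambda t^e$ from $k_m$ to $k_{m'}$, for $em\geq m'$. It commutes with the automorphisms $t\mapsto\lambda t$ on all of $S(k_m)$.
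\end{lemma}

\begin{proof}
From $g_-=g*g_+^{-1}$ we obtain
$$
g_-^{-1}*dg_-=g_+*\omega*g_+^{-1}-dg_+*g_+^{-1}.
$$
On $S_n$, the right hand side is divisible by $t^{(n-1)m}$. The left hand side factors through $S(k_m)$, and its value on $\xi\in P_n(k_m)$ is $d\Vol_m(\xi)$. The polynomial $\Vol_m(\xi)$ has no constant term, since $g$ and $g_+$ reduce to $\varepsilon$ modulo $(t)$. This proves the first statement.

Let $f$ be one of the substitutions. By Lemma \ref{integrate}, $g\circ f_*=(f\circ g_-)*(f\circ g_+)$. The second factor lies in the group $\cG_+$ for the modulus $m'$. Therefore
$$
\Vol_{m'}\circ f_*=(f\circ\Vol_m)_-,
$$
where the factorization is taken on $S(k_m)$, for the modulus $m'$. By (\ref{recursion}), the value of the right hand side on a primitive element $\xi$ is the truncation of $f(\Vol_m(\xi))$. If $e=1$ and $m=m'$, then $f\circ\Vol_m$ already lies in $\cG_-$.
\end{proof}

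\subsection{The volume of a regular simplex}

\begin{proposition}\label{nonzero}
For all $n\geq 1$ and $(n-1)m<w<nm$, there is a simplex of dimension $2n-1$ over $k_m$ whose volume has a non-zero coefficient of $t^w$.
\end{proposition}

\begin{proof}
Fix an embedding of the real algebraic numbers in $k$. Let $\tau_0>1$ be rational and $\tau:=\tau_0+t$. Consider the simplex of rank $2l$ over $k_\infty$ whose Gram matrix has 1 on the diagonal and $1/\tau$ elsewhere. Orient it so that the determinant of its vertices has positive constant term. Let $e_l(\tau)\in S_l(k_\infty)$ be its class divided by $(2l)!$.

The faces of this simplex are regular with parameter $\tau$. The link of a vertex is regular with parameter $\tau+1$, so the link of $2j$ vertices has parameter $\tau+2j$. With the positive orientations, all the signs in (\ref{dehn}) are $+1$. Hence the coproduct of $e_l(\tau)$ is
$$
\sum_{0\leq j\leq l}e_j(\tau)\otimes e_{l-j}(\tau+2j).
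$$
Let $\theta(u):=\arccos(1/u)$, and write
$$
g(e_1(\tau+2j))=\sqrt{-1}\,\big(\theta(\tau_0+2j+t)-\theta(\tau_0+2j)\big)=\sum_{i\geq1}a_{j,i}\,t^i .
$$
The series $g(e_l(\tau+2j))$ is the iterated integral of the differentials of $l$ consecutive series of this kind. By (\ref{recursion}), the coefficient of $t^v$ in $g_\pm(e_l(\tau+2j))$ is a linear combination of the monomials
$$
a_{j,i_1}a_{j+1,i_2}\cdots a_{j+l-1,i_l},\qquad i_1+\cdots+i_l=v,
$$
with rational coefficients which do not depend on $\tau_0$.

In $g_-(e_l(\tau))$ we have $v<lm$, and hence $i_1\leq l(m-1)$. So the terms which are subtracted in (\ref{recursion}) for $\xi=e_n(\tau)$ involve $a_{0,i}$ only for $i\leq(n-1)(m-1)$. This bound is less than $w-n+1$. Therefore the coefficient of $t^w$ in $g_-(e_n(\tau))$ is the sum of
\begin{equation}\label{leading}
\frac{(w-n+1)!}{w!}\,a_{0,w-n+1}\,a_{1,1}\cdots a_{n-1,1}
\end{equation}
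and of monomials with $i_1<w-n+1$.

We have $\theta'(u)=1/(u\sqrt{u^2-1})$. As $\tau_0$ decreases to 1, the number $a_{0,i}$ is asymptotic to a non-zero multiple of $(\tau_0-1)^{1/2-i}$. For $j\geq1$, the $a_{j,i}$ remain bounded and $a_{j,1}$ has a non-zero limit. So (\ref{leading}) dominates the other terms when $\tau_0$ is close to 1.
\end{proof}

\section{Scissors congruence in dimensions three and five}

\subsection{Completeness of the invariants}

\begin{theorem}\label{main}
Let $m\geq2$ and $n\in\{2,3\}$. Then
$$
\Vol_m:P_n(k_m)^\circ\to D_n(m)
$$
is an isomorphism. Consequently, two elements of $S_n(k_m)$ are equal if and only if they have the same image in $S_n(k)$, the same Dehn invariants and the same volume.
\end{theorem}

\begin{proof}
We will show that $\Vol_m$ is a non-zero multiple of the isomorphism $\chi_m$ of (\ref{abstract}).

{\it Reduction to a single constant.} By Lemma \ref{natural}, the $\Q$-linear endomorphisms $\Vol_m\circ\chi_m^{-1}$ of the spaces $D_n(m)$ commute with all the substitutions $t\mapsto\lambda t^e$. Taking $t\mapsto2t$, we see that they preserve each line $kt^w$. Every element of $k^\times$ is of the form $\lambda^w$, so they are $k$-linear on this line. Let $c(m,w)\in k$ be the scalar by which they act on it.

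The substitution $t\mapsto t^e$ gives $c(m,w)=c(em,ew)$. The reduction maps give $c(m,w)=c(m',w)$ whenever both sides are defined. Hence, for any two pairs,
$$
c(m,w)=c(mw',ww')=c(m'w,ww')=c(m',w').
$$
It therefore suffices to find one primitive element over $k_2$ with non-zero volume.

{\it The case of the dual numbers.} Let $\alpha$ be the automorphism of the coalgebra $S(k_2)$ induced by $t\mapsto2t$. It acts on $S_1(k_2)$ semisimply, with eigenvalues 1 and 2. By (\ref{abstract}), it acts on $P_2(k_2)$ semisimply, with eigenvalues 1 and 8. The quotient $S_2(k_2)/P_2(k_2)$ embeds in $S_1(k_2)^{\otimes2}$. So on $S_2(k_2)$, the map $\alpha$ is annihilated by a polynomial with roots in $\{1,2,4,8\}$.

It follows that, for $n=2,3$, there is a non-zero polynomial $q\in\Q[X]$ with roots in $\{1,2,\dots,2^{2n-2}\}$ such that $q(\alpha)$ annihilates the degree 2 term of $\cD_n(k_2)$. Then $q(\alpha)\xi$ is primitive for every $\xi\in S_n(k_2)$. By Lemma \ref{natural}, the coefficient of $t^{2n-1}$ in its volume is $q(2^{2n-1})$ times that of $\xi$. This is non-zero for the simplex of Proposition \ref{nonzero}. Since the volume vanishes on $P_n(k)$, we conclude that $c(2,2n-1)\neq0$.

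For the last statement, note that the difference of two elements with the same reduction and the same Dehn invariants lies in $P_n(k_m)^\circ$.
\end{proof}

\subsection{Comparison with the additive dilogarithm}
Let $x$ be a tetrahedron over $k_m$, and let $\sum z\otimes z'$ be the Dehn invariant of a lifting of $x$. For each term, put
$$
a=\sum a_it^i:=\log(z/z(0)),\qquad b=\sum b_it^i:=\log(z'/z'(0)).
$$
Let the subscripts $<m$ and $\geq m$ denote the parts of a series in these degrees. By (\ref{recursion}), $\Vol_m(x)$ is the truncation of $\sum\big(\int_0^ta\,db-a_{<m}b_{\geq m}\big)$ modulo $(t^{2m})$. Expanding this, we find that
$$
\Vol_m(x)=\sum\Big(\int_0^ta_{<m}\,db_{<m}+\sum_{m<w<2m}\frac{t^w}{w}\sum_{1\leq i\leq w-m}i\,(a_{w-i}b_i-a_ib_{w-i})\Big).
$$
The first part depends only on the Dehn invariant of $x$. The second part is four times the infinitesimal volume of \cite{U3}. Theorem \ref{main} for $n=2$ therefore holds with that volume as well.

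By the formula for the additive dilogarithms $\ell i_{m,w}$ in terms of a lifting \cite[\textsection 2]{U2}, and the naturality of $s_2$ for $k_\infty\to k_m$, the second part is also equal to
$$
\sum_{m<w<2m}\frac{t^w}{w}\,\ell i_{m,w}(s_2(x)).
$$

\begin{thebibliography}{99}

\bibitem{CZ} J. Campbell, I. Zakharevich. {\it Hilbert's third problem and a conjecture of Goncharov.} Adv. Math. 451 (2024).

\bibitem{Ca1} J.-L. Cathelineau. {\it Scissors congruences and the bar and cobar constructions.} J. Pure Appl. Algebra 181 (2003), 141--179.

\bibitem{Ca2} J.-L. Cathelineau. {\it Projective configurations, homology of orthogonal groups, and Milnor $K$-theory.} Duke Math. J. 121 (2004), 343--387.

\bibitem{CK} A. Connes, D. Kreimer. {\it Renormalization in quantum field theory and the Riemann--Hilbert problem I.} Comm. Math. Phys. 210 (2000), 249--273.

\bibitem{CHW} G. Corti\~nas, C. Haesemeyer, C. Weibel. {\it Infinitesimal cohomology and the Chern character to negative cyclic homology.} Math. Ann. 344 (2009), 891--922.

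\bibitem{Du} J. L. Dupont. {\it Scissors congruences, group homology and characteristic classes.} World Scientific, 2001.

\bibitem{DS} J. L. Dupont, C.-H. Sah. {\it Scissors congruences, II.} J. Pure Appl. Algebra 25 (1982), 159--195.

\bibitem{EV} P. Elbaz-Vincent. {\it The indecomposable $K_3$ of rings and homology of $SL_2$.} J. Pure Appl. Algebra 132 (1998), 27--71.

\bibitem{FT} B. Feigin, B. Tsygan. {\it Additive $K$-theory and crystalline cohomology.} Funct. Anal. Appl. 19 (1985), 124--132.

\bibitem{GKRW} S. Galatius, A. Kupers, O. Randal-Williams. {\it $E_\infty$-cells and general linear groups of infinite fields.} Duke Math. J. 174 (2025), 2927--3046.

\bibitem{G1} A. Goncharov. {\it Volumes of hyperbolic manifolds and mixed Tate motives.} J. Amer. Math. Soc. 12 (1999), 569--618.

\bibitem{Goo} T. Goodwillie. {\it Relative algebraic $K$-theory and cyclic homology.} Ann. of Math. 124 (1986), 347--402.

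\bibitem{KRS} A. Kupers, D. Rudenko, I. Sierra. {\it The Goncharov Lie coalgebra of a field.} arXiv:2606.23863.

\bibitem{Mi} B. Mirzaii. {\it Bloch--Wigner theorem over rings with many units.} Math. Z. 268 (2011), 329--346.

\bibitem{NS} Yu. Nesterenko, A. Suslin. {\it Homology of the general linear group over a local ring, and Milnor's $K$-theory.} Math. USSR-Izv. 34 (1990), 121--145.

\bibitem{So} C. Soul\'e. {\it Op\'erations en $K$-th\'eorie alg\'ebrique.} Canad. J. Math. 37 (1985), 488--550.

\bibitem{Su} A. Suslin. {\it $K_3$ of a field, and the Bloch group.} Proc. Steklov Inst. Math. 183 (1991), 217--239.

\bibitem{Sy} J.-P. Sydler. {\it Conditions n\'ecessaires et suffisantes pour l'\'equivalence des poly\`edres de l'espace euclidien \`a trois dimensions.} Comment. Math. Helv. 40 (1965), 43--80.

\bibitem{U1} S. \"Unver. {\it On the additive dilogarithm.} Algebra Number Theory 3 (2009), 1--34.

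\bibitem{U2} S. \"Unver. {\it Infinitesimal dilogarithm on curves over truncated polynomial rings.} Algebra Number Theory 18 (2024).

\bibitem{U3} S. \"Unver. {\it The infinitesimal volume of a tetrahedron.} arXiv:2611.39432.

\end{thebibliography}

\end{document}
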